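\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\us}{u^*}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\numberwithin{equation}{section}

\begin{document}

\title[Convexity of constant $\sigma_k$ curvature hypersurfaces]
{A short proof of the convexity of entire spacelike hypersurfaces with constant $\sigma_k$ curvature in Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
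Ren, Wang and Xiao proved that an entire, spacelike, $(n-1)$-convex hypersurface of $\R^{n,1}$ with constant $\sigma_{n-1}$ curvature and bounded principal curvatures is convex, and that it splits off a line unless it is strictly convex. We give a short proof, based on comparing the hypersurface with its convex hull. The convexity argument needs no curvature bound and works for every $\sigma_k$. We also give a short construction of their strictly convex examples.
\end{abstract}

\maketitle

\section{Introduction}
\label{int}

Minkowski space $\R^{n,1}$, $n\geq2$, is $\R^{n+1}$ equipped with the metric
\[ds^2=dx_1^2+\cdots+dx_n^2-dx_{n+1}^2.\]
This paper is about entire spacelike hypersurfaces, that is, graphs $\M_u=\{(x,u(x))\,|\,x\in\R^n\}$ of functions $u\in C^2(\R^n)$ with $|Du|<1$ at each point. We write $\ka[\M_u]=(\ka_1,\cdots,\ka_n)$, $\ka_1\geq\cdots\geq\ka_n$, for the principal curvatures with respect to the future unit normal, and $\sigma_k$ for the $k$-th elementary symmetric polynomial.

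\begin{defi}
Set $\Gamma_k=\{\ka\in\R^n\,|\,\sigma_1(\ka)>0,\cdots,\sigma_k(\ka)>0\}$. We call $\M_u$ $k$-convex if $\ka[\M_u]\in\Gamma_k$ everywhere, convex if $\ka_n\geq0$ everywhere, and strictly convex if $\ka_n>0$ everywhere.
\end{defi}

The equation we consider is
\be\label{eq}
\sigma_k(\ka[\M_u])=1,\qquad \ka[\M_u]\in\Gamma_k.
\ee

For $k=1$, Treibergs \cite{T} constructed many entire solutions and showed, building on Cheng-Yau \cite{CY}, that all entire solutions are convex. Choi-Treibergs \cite{CT} proved that those which are not strictly convex are products. For $k=n$ convexity is part of the hypothesis. In this case Li \cite{LA} found solutions with bounded principal curvatures, while Guan-Jian-Schoen \cite{GJS} found solutions with unbounded ones.

Ren-Wang-Xiao \cite{RWX} asked whether entire solutions are convex for every $k$. Their main theorem gives convexity, together with a splitting statement, when $k=n-1$ and the principal curvatures are bounded. Its proof rests on a differential inequality for $\sigma_n(\ka)$. That inequality is reduced to the semi-positivity of an $(n-1)\times(n-1)$ matrix, which is verified through a long computation of principal minors. One then needs the completeness of $\M_u$, the Hessian comparison theorem, and the Cheeger-Gromoll theorem. We use none of these, and we obtain a stronger statement.

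\begin{theo}
\label{th1}
Let $1\leq k\leq n$, and let $\M_u$ be an entire spacelike hypersurface satisfying \eqref{eq}. Then $\M_u$ is convex. If $k=n-1$ and $\M_u$ is not strictly convex, then a rigid motion of $\R^{n,1}$ takes $\M_u$ to a product $\M^{n-1}\times\R\subset\R^{n-1,1}\times\R$, where $\M^{n-1}$ is an entire, strictly convex, spacelike graph of Gauss curvature $1$.
\end{theo}

\begin{rmk}
Bayard-Seppi \cite{BS} asked whether nonconvex entire spacelike hypersurfaces of constant negative scalar curvature exist. Such a hypersurface has $\sigma_1^2>2\sigma_2>0$, so after a dilation and possibly a time reversal it satisfies \eqref{eq} with $k=2$. By Theorem \ref{th1}, the answer is no.
\end{rmk}

The idea is to slide a small hyperboloid between $\M_u$ and its convex hull. At the contact points that this produces, only positive definite matrices need to be compared, and for them the required algebra takes a few lines. The use of the convex envelope together with the convexity of $R\mapsto\sigma_k(R^{-1})$ is the method of Alvarez-Lasry-Lions \cite{ALL}, which follows Korevaar's concavity maximum principle \cite{Kor}. Doubling the variables is standard for viscosity solutions \cite{CIL}. Comparison by means of Lorentzian distance was used for constant mean curvature by Bonsante-Seppi-Smillie \cite{BSS}. What we add is that doubling with a hyperboloid settles two difficulties at once. It keeps the contact points uniformly spacelike, and it makes the final inequality strict. The splitting is a short case of the constant rank argument (see \cite{CGM, SW}, and \cite{WX} for convex solutions of \eqref{eq}).

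The second theorem of \cite{RWX} is an existence result, and it also has a short proof. For $\xi$ in the unit ball $B_1\subset\R^n$, put
\[w=\sqrt{1-|\xi|^2},\qquad \gamma=(I-\xi\otimes\xi)^{-1/2}.\]

\begin{theo}
\label{th2}
Let $1\leq k\leq n-1$ and $\vp\in C^2(\partial B_1)$. There is exactly one $\us\in C^\infty(B_1)\cap C^0(\bar B_1)$ with $D^2\us>0$ and
\be\label{dual}
\frac{\sigma_n}{\sigma_{n-k}}\big(w\gamma^{-1}D^2\us\gamma^{-1}\big)=1\ \text{ in }B_1,\qquad \us=\vp\ \text{ on }\partial B_1.
\ee
Its Legendre transform $u$ is defined on all of $\R^n$. The graph $\M_u$ is spacelike and satisfies \eqref{eq}, and $0<\ka_i\leq C$, where $C$ depends only on $n$ and $|\vp|_{C^2}$.
\end{theo}

The case $k=n-1$ is in \cite{RWX}; for other $k$ see \cite{WX, RWX2}. Those proofs solve approximating Dirichlet problems. We use Perron's method instead, and obtain the second order estimates from the Lorentz group, in the way that Bedford-Taylor \cite{BT} used the automorphisms of the complex ball. The barriers, and the use of angular derivatives, come from \cite{LA, RWX}.

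The paper is arranged as follows. Section \ref{pre} collects notation and one algebraic lemma. Theorem \ref{th1} is proved in Section \ref{cv} (convexity) and Section \ref{sp} (splitting). Section \ref{cs} proves Theorem \ref{th2} and is independent of these two sections.

\section{Preliminaries}
\label{pre}

We identify symmetric matrices with bilinear forms, and apply $\sigma_k$ to a matrix through its eigenvalues. The principal curvatures of $\M_u$ are the eigenvalues of $A(Du,D^2u)$, where
\[A(\xi,H)=w^{-1}\gamma H\gamma,\qquad \xi\in B_1,\quad H\in Sym(n).\]
Define $F(\xi,H)=\sigma_k(A(\xi,H))$ if the eigenvalues of $A(\xi,H)$ lie in $\Gamma_k$, and $F(\xi,H)=0$ otherwise. Then \eqref{eq} reads
\[F(Du,D^2u)=1.\]
Recall from \cite{CNS} that $\Gamma_k$ is open, that $\Gamma_n\subset\Gamma_k$ and $\Gamma_k+\bar\Gamma_n\subset\Gamma_k$, that $\sigma_k=0$ on $\partial\Gamma_k$, and that $\sigma_k^{pp}:=\partial\sigma_k/\partial\ka_p>0$ in $\Gamma_k$. Hence \emph{$F$ is continuous on $B_1\times Sym(n)$ and nondecreasing in $H$.} Where $F>0$, it is smooth and elliptic. In particular, $C^2$ solutions are smooth \cite[Lemma 17.16]{GT}.

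The hyperboloid of radius $a>0$ is the graph of $\rho_a(x)=\sqrt{a^2+|x|^2}$. It satisfies
\be\label{hyp}
0<D^2\rho_a\leq I/a,\qquad A(D\rho_a,D^2\rho_a)=I/a.
\ee

The only further property of $\sigma_k$ that we need is its well known inverse convexity. We write $\sigma_k''(T,T)$ for the second derivative of $\sigma_k$ in the direction $T\in Sym(n)$.

\begin{lemm}
\label{inv}
At a matrix $W=\operatorname{diag}(\ka_1,\cdots,\ka_n)>0$ we have
\be\label{inv1}
\sigma_k''(T,T)+\sum_{p,q}\frac{\sigma_k^{pp}}{\ka_q}T_{pq}^2\geq0.
\ee
Consequently, for each $\xi$, the function $H\mapsto F(\xi,H^{-1})$ is convex on positive definite matrices.
\end{lemm}

\begin{proof}
For $J\subset\{1,\cdots,n\}$ with $k$ elements, put $\ka_J=\prod_{p\in J}\ka_p$. Since $\sigma_k$ is the sum of the principal $k\times k$ minors,
\[\sigma_k''(T,T)=\sum_J\ka_J\Big[\Big(\sum_{p\in J}\frac{T_{pp}}{\ka_p}\Big)^2-\sum_{p,q\in J}\frac{T_{pq}^2}{\ka_p\ka_q}\Big].\]
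Drop the square, let $q$ run over all indices, and use $\sum_{J\ni p}\ka_J/\ka_p=\sigma_k^{pp}$. This gives \eqref{inv1}. Next,
\[(W^{-1}-tW^{-1}TW^{-1})^{-1}=W+tT+t^2TW^{-1}T+O(t^3).\]
The second derivative of $\sigma_k$ along this curve at $t=0$ is $\sigma_k''(T,T)+2\sum\sigma_k^{pp}T_{pq}^2/\ka_q\geq0$. Thus $R\mapsto\sigma_k(R^{-1})$ is convex for $R>0$. Finally, $A(\xi,H^{-1})^{-1}$ is linear in $H$.
\end{proof}

We also recall two standard facts about convex envelopes. Let $|Du|<1$, $\ep>0$ and $u_\ep=u+\ep|x|^2$. By Carath\'eodory's theorem, the convex envelope of $u_\ep$ is the finite convex function
\be\label{env}
v_\ep(z)=\inf\Big\{\sum_{j=0}^n\la_ju_\ep(x_j)\ \Big|\ \la_j\geq0,\ \sum\la_j=1,\ \sum\la_jx_j=z\Big\}.
\ee
First, the infimum is attained. Indeed, $\sum\la_j|x_j|^2$ is bounded along a minimizing sequence. A point $x_j$ that escapes to infinity therefore has $\la_j\to0$, $\la_jx_j\to0$ and $u_\ep(x_j)\geq0$, and can be discarded in the limit. Second, for a minimizer,
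\be\label{contact}
D^2u_\ep(x_j)\geq0\quad\text{whenever }\la_j>0.
\ee
To see this, let $\ell$ be an affine function supporting $v_\ep$ at $z$. Then $u_\ep-\ell\geq0$ and $\sum\la_j(u_\ep-\ell)(x_j)=0$, so $u_\ep-\ell$ has a minimum at each such $x_j$.

\section{Convexity of the hypersurface}
\label{cv}

In this section $u$ is an entire spacelike solution of \eqref{eq}, and $L=2n$. We first show that $\M_u$ stays within Lorentzian distance $L$ of its convex hull.

\begin{lemm}
\label{dist}
For every convex combination $z=\sum\la_jx_j$ and every $y\in\R^n$,
\[u(y)-\sum\la_ju(x_j)\leq\rho_L(y-z).\]
\end{lemm}

\begin{proof}
Fix the convex combination and let $\psi(y)$ be the left side minus the right side. Put $b^2=\sum\la_j|x_j-z|^2$. Since $|Du|<1$,
\[u(y)-\sum\la_ju(x_j)\leq\sum\la_j|y-x_j|\leq\Big(\sum\la_j|y-x_j|^2\Big)^{1/2}=\sqrt{b^2+|y-z|^2}.\]
Hence $\limsup_{|y|\to\infty}\psi(y)\leq0$. If $\psi$ is positive somewhere, it therefore has a maximum. At that point $Du=D\rho_L$ and $D^2u\leq D^2\rho_L$, and \eqref{hyp} gives $1\leq\binom nkL^{-k}<1$, which is absurd.
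\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}, convexity]
Suppose $u$ is not convex. Then for some convex combination $z_0=\sum\la_jx_j$ of two points, $3\delta:=u(z_0)-\sum\la_ju(x_j)$ is positive. With $v_\ep$ as in \eqref{env}, consider
\[\Psi_\ep(y,z)=u(y)-\ep|y|^2-v_\ep(z)-\rho_\delta(y-z).\]
For all small $\ep$ we have $\Psi_\ep(z_0,z_0)\geq\delta$.

\smallskip
\emph{Step 1. The maximum point.} Given $(y,z)$, let $\la_j,x_j$ attain $v_\ep(z)$. Lemma \ref{dist} yields
\[\Psi_\ep(y,z)+\ep|y|^2+\ep\sum\la_j|x_j|^2\leq\rho_L(y-z)-|y-z|\leq\min\Big\{L,\frac{L^2}{2|y-z|}\Big\}.\]
Since $\sum\la_j|x_j|^2\geq|z|^2$, the function $\Psi_\ep$ attains its maximum. From now on $(y,z)$ is a maximum point and $\la_j,x_j$ attain $v_\ep(z)$, with zero weights discarded. All of these depend on $\ep$. As the maximum is at least $\delta$,
\be\label{bounds}
\ep|y|^2\leq L,\qquad \ep\la_j|x_j|^2\leq L,\qquad |y-z|\leq L^2/(2\delta).
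\ee
Set $\xi=D\rho_\delta(y-z)$ and $G=D^2\rho_\delta(y-z)$. By the last bound, $\xi$ stays in a compact subset of $B_1$ that does not depend on $\ep$.

\smallskip
\emph{Step 2. The derivative tests.} Keep the weights fixed. The function
\[(y',x_j')\mapsto u(y')-\ep|y'|^2-\sum\la_ju_\ep(x_j')-\rho_\delta\Big(y'-\sum\la_jx_j'\Big)\]
is at most $\Psi_\ep(y',\sum\la_jx_j')$, with equality at $(y,x_j)$. So it has a maximum there, and
\be\label{first}
Du(y)=\xi+2\ep y,\qquad Du(x_j)=\xi-2\ep x_j.
\ee
Let $H_j=D^2u(x_j)+3\ep I$, which is positive definite by \eqref{contact}. For all vectors $c,a_j\in\R^n$, the second derivative test gives
\be\label{second}
(D^2u(y)-2\ep I)(c,c)\leq\sum\la_jH_j(a_j,a_j)+G\Big(c-\sum\la_ja_j,\,c-\sum\la_ja_j\Big).
\ee
Define positive definite matrices $S_j$, $S$, $P$ by
\[S_j^{-1}=H_j^{-1}+\tfrac12G^{-1},\qquad S^{-1}=\sum\la_jS_j^{-1},\qquad P^{-1}=S^{-1}+\tfrac12G^{-1}.\]
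All of them are at most $2G\leq2I/\delta$. Given $c$, choose $a_j=H_j^{-1}Pc$. Since $P^{-1}=\sum\la_jH_j^{-1}+G^{-1}$, we have $c-\sum\la_ja_j=G^{-1}Pc$, and the right side of \eqref{second} equals $P(c,c)$. Together with $S_j\leq H_j$, this shows
\be\label{order}
D^2u(y)\leq P+2\ep I,\qquad S_j-3\ep I\leq D^2u(x_j).
\ee

\smallskip
\emph{Step 3. The limit.} Let $\ep\to0$ along a sequence for which the number of points is constant and each $\la_j$ converges. We use the monotonicity of $F$ and its uniform continuity on compact sets. By \eqref{bounds}, $\ep y\to0$, so \eqref{first} and \eqref{order} give
\be\label{lower}
1\leq F(Du(y),P+2\ep I)=F(\xi,P)+o(1).
\ee
If $\lim\la_j>0$, then also $\ep x_j\to0$, and
\[1\geq F(Du(x_j),S_j-3\ep I)=F(\xi,S_j)+o(1).\]
If $\lim\la_j=0$, then $\la_jF(\xi,S_j)\to0$, because $S_j$ is bounded. Lemma \ref{inv} now yields
\be\label{upper}
F(\xi,S)\leq\sum\la_jF(\xi,S_j)\leq1+o(1).
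\ee

Let $\mu_1,\cdots,\mu_n\in(0,2/\delta]$ be the eigenvalues of $A(\xi,S)$. By \eqref{hyp}, $A(\xi,P)^{-1}=A(\xi,S)^{-1}+\frac\delta2I$, so the eigenvalues of $A(\xi,P)$ are $\mu_i/(1+\delta\mu_i/2)$. Pass to a subsequence along which the $\mu_i$ converge, and keep the same names for the limits. Then $\mu_i\geq0$, and \eqref{lower} and \eqref{upper} become
\[\sigma_k(\mu_1,\cdots,\mu_n)\leq1\leq\sigma_k\Big(\frac{\mu_1}{1+\delta\mu_1/2},\cdots,\frac{\mu_n}{1+\delta\mu_n/2}\Big).\]
Some monomial on the right is nonzero, and every nonzero monomial on the right is strictly smaller than the corresponding one on the left. This contradiction shows that $u$ is convex.
\end{proof}

\section{The case when $\ka_n$ vanishes}
\label{sp}

Let $h_{ij}$ be the second fundamental form of $\M_u$ in an orthonormal frame $\tau_1,\cdots,\tau_n$. Further indices denote covariant derivatives. By the Codazzi equation $h_{ijl}$ is totally symmetric, and at a point where $h_{ij}=\ka_i\delta_{ij}$ the Ricci identity gives
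\be\label{ricci}
h_{nnii}=h_{iinn}+\ka_i^2\ka_n-\ka_i\ka_n^2.
\ee

\begin{proof}[Proof of Theorem \ref{th1}, splitting]
Let $k=n-1$ and $\phi=\ka_n$. We know that $\phi\geq0$. Suppose $\phi(X_0)=0$. Then $\ka_1\cdots\ka_{n-1}=1$ at $X_0$, so near $X_0$ the eigenvalue $\phi$ is simple, and hence smooth. We work in a small neighborhood of $X_0$, with constants depending on this neighborhood. At any of its points, in a frame diagonalizing $h$, the formulas for the derivatives of a simple eigenvalue give
\[\phi_i=h_{nni},\qquad \phi_{ii}=h_{nnii}-2\sum_{q<n}\frac{h_{iqn}^2}{\ka_q-\phi}\leq h_{nnii}-2\sum_{q<n}\frac{h_{iqn}^2}{\ka_q}.\]
Let $T$ be the matrix $(h_{pqn})_{p,q}$ with its last row and column replaced by zeros. The entries removed are $h_{pnn}=\phi_p$. Differentiating \eqref{eq} twice in the direction $\tau_n$ and using \eqref{ricci}, we get
\[\sum_i\sigma_k^{ii}h_{nnii}\leq-\sigma_k''(T,T)+C(\phi+|\nabla\phi|).\]
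Since $T_{pn}=0$, no term of \eqref{inv1} involves $1/\ka_n$, and by continuity \eqref{inv1} holds for this $T$ even when $\ka_n=0$. Therefore
\be\label{smp}
\sum_i\sigma_k^{ii}\phi_{ii}\leq C(\phi+|\nabla\phi|)-\sum_{p,q<n}\frac{\sigma_k^{pp}}{\ka_q}h_{pqn}^2.
\ee
By the strong maximum principle, $\phi=0$ near $X_0$. The zero set of $\phi$ is thus open and closed, so $\phi\equiv0$. Now \eqref{smp} and $h_{pnn}=\phi_p$ show that $h_{pqn}=0$ for all $p,q$.

Let $\tau$ be a local unit vector field spanning $\ker h$. Differentiating $h(\tau,\cdot)=0$ gives $h(\nabla_i\tau,\tau_p)=-h_{npi}=0$ for all $p$. So $\nabla_i\tau$ lies in $\ker h$ and is orthogonal to $\tau$, which means $\nabla_i\tau=0$. The normal part of the ambient derivative of $\tau$ is given by $h(\tau_i,\tau)$, which also vanishes. Hence $\tau$ is locally constant in $\R^{n,1}$, and one fixed spacelike vector is tangent to $\M_u$ everywhere.

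Apply a Lorentz transformation that preserves the time orientation and takes this vector to $\partial/\partial x_n$. An entire spacelike graph meets every timelike line exactly once, so the image is again an entire graph. Its height function does not depend on $x_n$. It is therefore a product $\M^{n-1}\times\R$, and the principal curvatures of $\M^{n-1}$ are positive with product $1$. The proof of Theorem \ref{th1} is complete.
\end{proof}

\section{Construction of $\sigma_k=1$ convex hypersurfaces}
\label{cs}

We now prove Theorem \ref{th2}. Here $k\leq n-1$, and $C$ depends only on $n$ and $|\vp|_{C^2}$. The constants $c_K,C_K>0$ may also depend on a compact set $K\subset B_1$. For $H>0$ put
\[R(\xi,H)=w\gamma^{-1}H\gamma^{-1},\qquad \Phi(\xi,H)=F(\xi,H^{-1})=\sigma_k(R^{-1}).\]
The equation in \eqref{dual} is $\Phi(\xi,D^2\us)=1$. The function $\Phi$ is strictly decreasing in $H$, and it is convex in $H$ by Lemma \ref{inv}. We will use the following observation twice:
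\be\label{pinch}
\text{if $\Phi\leq1$ and $n-1$ eigenvalues of $R$ are at most $b$, then $R\geq b^{1-k}I$.}
\ee
Indeed, the eigenvalues $\ka_1\geq\cdots\geq\ka_n$ of $R^{-1}$ satisfy $1\geq\ka_1\cdots\ka_k\geq\ka_1b^{1-k}$.

Let $\Sub$ be the set of $f\in C^2(B_1)\cap C^0(\bar B_1)$ such that $D^2f>0$ and $\Phi(\xi,D^2f)\leq1$ in $B_1$, and $f\leq\vp$ on $\partial B_1$. We will show that the solution is
\[\us=\sup_{f\in\Sub}f.\]

\subsection{Barrier functions}
Suppose $g\in C^2(B_1)\cap C^0(\bar B_1)$ has $D^2g>0$ and $\Phi(\xi,D^2g)=1$, and $g\geq\vp$ on $\partial B_1$. Then $f\leq g$ for every $f\in\Sub$. Indeed, for $\eta>0$, an interior maximum of $f+\eta|\xi|^2-g$ would give $D^2f<D^2g$, and so $\Phi(\xi,D^2f)>1$. This proves uniqueness.

Let $a=\binom nk^{1/k}$. For any affine $\ell$, the function $\ell-aw$ has $R=aI$ and solves the equation. For $\theta\in\partial B_1$ put
\[\ell_\theta^\pm(\xi)=\vp(\theta)+\nabla\vp(\theta)\cdot\xi\pm C(1-\theta\cdot\xi).\]
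On $\partial B_1$ we have $1-\theta\cdot\xi=\frac12|\xi-\theta|^2$, so $\ell_\theta^-\leq\vp\leq\ell_\theta^+$ there when $C$ is large. Thus $\ell_\theta^--aw\leq\us\leq\ell_\theta^+-aw$. It follows that the convex function $\us$ is continuous on $\bar B_1$, equals $\vp$ on $\partial B_1$, and satisfies
\be\label{radial}
\big|\us(r\theta)-\vp(\theta)+a\sqrt{1-r^2}\big|\leq C(1-r),\qquad 0\leq r\leq1.
\ee
In particular $|\us|\leq C$, and $\us$ is $C_K$-Lipschitz on $K$.

\subsection{Local $C^{1,1}$ estimates}
Extend a function $f$ on $\bar B_1$ to the future cone by $\hat f(Y',Y_{n+1})=Y_{n+1}f(Y'/Y_{n+1})$. Let $\nu=(\xi,1)/w$. In the orthonormal basis $(\gamma e_i,\xi\cdot\gamma e_i)$ of $\nu^\perp\subset\R^{n,1}$, the matrix of $D^2\hat f(\nu)$ is $R(\xi,D^2f)$. Hence the conditions $D^2f>0$ and $\Phi\leq1$ are preserved when $f$ is replaced by $f^\Lambda(\xi)=\hat f(\Lambda(\xi,1))$, for any Lorentz transformation $\Lambda$ that preserves the time orientation.

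Let $\Lambda_t$ be the group of rotations in a $2$-plane of $\R^n$, or the group of boosts along a unit vector $e\in\R^n$. Since $\vp\in C^2$, we have $\frac12(\vp^{\Lambda_t}+\vp^{\Lambda_{-t}})\leq\vp+Ct^2$ on $\partial B_1$ for $|t|\leq1$. By the convexity of $\Phi$, for all $f_1,f_2\in\Sub$ the function $\frac12(f_1^{\Lambda_t}+f_2^{\Lambda_{-t}})-Ct^2$ belongs to $\Sub$. Taking suprema,
\be\label{BT}
(\us)^{\Lambda_t}+(\us)^{\Lambda_{-t}}-2\us\leq2Ct^2\quad\text{in }B_1.
\ee
For boosts, $\Lambda_t(\xi,1)=m_t(\xi_t,1)$ with $m_t=1+te\cdot\xi+O(t^2)$ and $\xi_t=\xi+t\gamma^{-2}e+O(t^2)$. Since $\us$ is locally Lipschitz and $e$ is arbitrary, \eqref{BT} gives
\[\us(\xi+\zeta)+\us(\xi-\zeta)-2\us(\xi)\leq C_K|\zeta|^2\]
for $\xi\in K$ and small $\zeta$. As $\us$ is convex, we conclude that $\us\in C^{1,1}_{loc}(B_1)$ and $0\leq D^2\us\leq C_KI$ almost everywhere on $K$.

\subsection{The equation and regularity}
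At almost every $\xi_0\in K$, the function $\us$ has a second order Taylor polynomial $q$, with Hessian $0\leq H\leq C_KI$. We claim that $H\geq c_KI$ and $\Phi(\xi_0,H)=1$.

Fix $\eta\in(0,1)$ and let $r$ be small. The function $q+\eta|\xi-\xi_0|^2-\us$ vanishes at $\xi_0$ and is positive on $\partial B_r(\xi_0)$. If $f\in\Sub$ and $f(\xi_0)$ is close enough to $\us(\xi_0)$, then $q+\eta|\xi-\xi_0|^2-f$ has a local minimum at some $\xi_1\in B_r(\xi_0)$. Thus $\Phi(\xi_1,H+2\eta I)\leq1$. Let $r\to0$, apply \eqref{pinch}, and let $\eta\to0$. We obtain $H\geq c_KI$ and $\Phi(\xi_0,H)\leq1$.

For the reverse inequality we use a smoothed maximum. Let $\chi$ be smooth and convex with $\chi(t)=|t|$ for $|t|\geq s$, and put $m(f,g)=\frac{f+g}2+\chi(\frac{f-g}2)$. Then $0\leq m(f,g)-\max(f,g)\leq s$ and
\[D^2m(f,g)\geq\tfrac{1+\chi'}2D^2f+\tfrac{1-\chi'}2D^2g.\]
So $m$ preserves the conditions $D^2f>0$ and $\Phi\leq1$, and $m(f,g)-s\in\Sub$ for $f,g\in\Sub$.

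Suppose $\Phi(\xi_0,H)<1$. For $\eta$ small and then $r$ small, $g=q-\eta|\xi-\xi_0|^2+\eta r^2/4$ satisfies $D^2g>0$ and $\Phi<1$ in $B_r(\xi_0)$, and $g<\us$ on $\partial B_r(\xi_0)$. By compactness and finitely many smoothed maxima, some $f\in\Sub$ exceeds $g$ on $\partial B_r(\xi_0)$. For small $s$, the function equal to $m(f,g)$ in $B_r(\xi_0)$ and to $f$ elsewhere belongs to $\Sub$. Its value at $\xi_0$ is at least $g(\xi_0)>\us(\xi_0)$, a contradiction. The claim follows.

Over $K$, replace $\Phi(\xi,\cdot)$ by the supremum of its tangent affine functions at the matrices between $c_KI$ and $C_KI$. The resulting equation is uniformly elliptic, convex in $H$, and Lipschitz in $\xi$ with constant $C_K(1+|H|)$. The $C^{1,1}$ function $\us$ solves it almost everywhere, hence in the viscosity sense \cite{L}. Viscosity solutions of such equations are locally $C^{2,\alpha}$, by the Evans-Krylov theorem in the form of \cite[Theorems 6.6 and 8.1]{CC}. Therefore $\us$ is smooth and solves \eqref{dual}.

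\subsection{A uniform bound for $\ka[\M_u]$}
By \eqref{radial}, for each $x\in\R^n$ the maximum of $x\cdot\xi-\us(\xi)$ over $\bar B_1$ is not attained on $\partial B_1$. So $D\us:B_1\to\R^n$ is a diffeomorphism, and the Legendre transform $u$ is entire. At $x=D\us(\xi)$ we have $Du=\xi$ and $A(Du,D^2u)=R^{-1}$, where $R=R(\xi,D^2\us)$. Hence $\M_u$ is spacelike and strictly convex, and satisfies \eqref{eq}.

It remains to bound $R$ from below. For $|\xi|\leq1/2$ this has been done. Let $\xi=r\theta$ with $1/2<r<1$, and let $e\perp\theta$ be a unit vector. Applying \eqref{BT} to the rotations in the plane of $\theta$ and $e$, we find
\[r^2D^2\us(e,e)-r\,\theta\cdot D\us\leq2C.\]
By convexity and \eqref{radial},
\[\theta\cdot D\us(\xi)\leq\frac{\vp(\theta)-\us(\xi)}{1-r}\leq C+\frac{2a}{w}.\]
Therefore $R(e,e)=wD^2\us(e,e)\leq C$ for all such $e$. By the min-max principle, $n-1$ eigenvalues of $R$ are at most $C$, and \eqref{pinch} gives $\ka_1\leq C^{k-1}$. This finishes the proof of Theorem \ref{th2}.

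\end{document}
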